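\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Neumann spectral triangles of the Hill operator]
{Neumann spectral triangles of the Hill operator, potential
smoothness and Riesz bases: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_n^\pm$ be the periodic or antiperiodic eigenvalues, and
$\nu_n$ the Neumann eigenvalue, near $n^2$ of a Hill operator with a
complex potential $v$. For $v\in L^p$, $p>1$, Batal proved that the
size of the triangle $(\lambda_n^+,\lambda_n^-,\nu_n)$ is comparable
to $|\beta_n^+|+|\beta_n^-|$, where $\beta_n^\pm$ are the
off-diagonal entries of the Lyapunov--Schmidt matrix. He deduced
criteria for the smoothness of $v$ and for the Riesz basis property.
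We give a short proof, based on Green's formula and the parallelogram
law. It applies to every $v\in L^1$ and shows that
$|\lambda_n^+-\nu_n|+|\lambda_n^--\nu_n|$ is asymptotically equal to
$|\beta_n^+|+|\beta_n^-|$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Hill operator
\[
 Ly=-y''+v(x)y,\qquad 0\le x\le\pi,
\]
with a complex-valued potential $v\in L^1([0,\pi])$. For large $n$
the disc $|\lambda-n^2|<n/4$ contains two eigenvalues $\lambda_n^\pm$
of the periodic ($n$ even) or antiperiodic ($n$ odd) problem, one
Dirichlet eigenvalue $\mu_n$, and one Neumann eigenvalue $\nu_n$. Put
\[
 \gamma_n=\lambda_n^+-\lambda_n^-,\qquad
 \delta_n^{Dir}=\lambda_n^+-\mu_n,\qquad
 \delta_n^{Neu}=\lambda_n^+-\nu_n .
\]

For real $v$, the link between smoothness and the decay of $\gamma_n$
goes back to Hochstadt \cite{Ho} and Trubowitz \cite{Tr}. Gasymov's
examples \cite{Gas} show that the gaps do not suffice when $v$ is
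complex. Tkachenko \cite{Tk} repaired this by adding the deviations
$\delta_n^{Dir}$.

Kappeler and Mityagin \cite{KM}, and then Djakov and Mityagin
\cite{DM03,DM06,DM09}, studied these sequences by a Lyapunov--Schmidt
reduction to a $2\times2$ matrix. With
$V(m)=\frac1\pi\int_0^\pi v(x)e^{-imx}dx$, its off-diagonal entries
are
\begin{equation}\label{beta}
 \beta_n^\pm(z)=V(\pm2n)+\sum_{m=1}^\infty\sum_{j_1,\dots,j_m}
 \frac{V(\pm n-j_1)V(j_1-j_2)\cdots V(j_m\pm n)}
 {(n^2-j_1^2+z)\cdots(n^2-j_m^2+z)},
\end{equation}
where the indices run over $(n+2\mathbb Z)\setminus\{\pm n\}$. We
write
\[
 z_n^*=\tfrac12(\lambda_n^++\lambda_n^-)-n^2,\qquad
 B_n=|\beta_n^+(z_n^*)|+|\beta_n^-(z_n^*)| .
\]
Djakov and Mityagin showed that $|\gamma_n|+|\delta_n^{Dir}|$ is
comparable to $B_n$, and that its decay characterizes the smoothness
of $v$. The ratios $|\delta_n^{Dir}|/|\gamma_n|$ decide whether there
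is a Riesz basis of root functions (Gesztesy and Tkachenko \cite{GT},
Djakov and Mityagin \cite{DM12}).

For $v\in L^2$, Neumann analogues appear in \cite{GT} and in
P\"oschel's paper \cite{Po}. Batal \cite{Ba1} proved the next two
theorems for $v\in L^p$, $p>1$, and extended them in \cite{Ba2} to
$v\in H^{-1}_{per}$. Distributional potentials are not treated here.

Given a weight $\Omega$, we write $(x_n)\in\ell^2(\Omega)$ if
$\sum|x_n|^2\Omega(n)^2<\infty$, and $v\in H(\Omega)$ if
$(V(2k))_{k\in\mathbb Z}\in\ell^2(\Omega)$. A weight $\omega$ is
sub-multiplicative if it is even and
$\omega(k+m)\le\omega(k)\omega(m)$ for $k,m\ge0$.

\begin{Theorem}\label{smooth}
Let $v\in L^1([0,\pi])$, and let $\Omega(m)=\omega(m)/|m|$ for
$m\ne0$, with $\omega$ sub-multiplicative. Put
$\Delta_n=|\gamma_n|+|\delta_n^{Neu}|$.
\begin{enumerate}
\item[(a)] If $v\in H(\Omega)$, then $(\Delta_n)\in\ell^2(\Omega)$.
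\item[(b)] If $(\log\omega(n))/n$ decreases to $0$ and
$(\Delta_n)\in\ell^2(\Omega)$, then $v\in H(\Omega)$.
\item[(c)] If $\lim(\log\omega(n))/n>0$ and
$(\Delta_n)\in\ell^2(\Omega)$, then $v\in H(e^{c|n|})$ for some
$c>0$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{riesz}
Let $v\in L^1([0,\pi])$. The periodic (antiperiodic) root functions
of $L$ contain a Riesz basis of $L^2([0,\pi])$ if and only if
$|\delta_n^{Neu}|/|\gamma_n|$ is bounded over the large even (odd)
$n$ with $\gamma_n\neq0$.
\end{Theorem}

The result behind both, whose proof occupies the body of \cite{Ba1},
is the estimate \cite[Theorem~3]{Ba1}
\begin{equation}\label{batal}
 \tfrac1{80}B_n\le|\gamma_n|+|\delta_n^{Neu}|\le19B_n
 \qquad\text{for large }n.
\end{equation}
We prove it in a sharper form.

\begin{Theorem}\label{main}
Let $v\in L^1([0,\pi])$, and let $\sigma_n=\nu_n$ or
$\sigma_n=\mu_n$. Then
\begin{equation}\label{sharp}
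 |\lambda_n^+-\sigma_n|+|\lambda_n^--\sigma_n|
 =\Big(1+O\Big(\frac{\log n}{n}\Big)\Big)B_n .
\end{equation}
Consequently
\begin{equation}\label{twosided}
 \big(\tfrac12-o(1)\big)B_n\le|\gamma_n|+|\lambda_n^+-\sigma_n|
 \le\big(2+o(1)\big)B_n ,
\end{equation}
and in particular \eqref{batal} holds.
\end{Theorem}

The proofs in \cite{Ba1,Ba2} follow \cite{KM,DM03,DM06}. They form a
periodic or antiperiodic function that also satisfies the Neumann
conditions, and pair it with the Neumann eigenfunction. We borrow
this idea. There the function is taken from the range of a Riesz
projection. This requires estimates of the projections and their
derivatives, inequalities from \cite{DM06,DM09} that relate a
triangular form of $L$ on this range to $\beta_n^\pm$, and separate
arguments according to the size of $|\beta_n^+/\beta_n^-|$. We take
the function instead from the Lyapunov--Schmidt reduction itself,
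performed at $\lambda=\nu_n$. Green's formula then gives a linear
equation for $\nu_n$ in the entries of the reduced matrix
(Lemma~\ref{key}), and none of those steps is needed. The only
spectral fact we quote for Theorem~\ref{main} is the count of the
eigenvalues in the disc.

Our intermediate formulas \eqref{formulas} have predecessors. For
$v\in L^2$, P\"oschel \cite{Po} obtained a linear approximation of
the deviations by means of the inverse function theorem. Djakov and
Mityagin \cite{DM13} found the asymptotics of $\gamma_n$ and
$\delta_n^{Dir}$ under additional hypotheses on $\beta_n^\pm$.
Integration along the gap, which we use in Section~4, also occurs in
the proof of their Proposition~6.

Theorem~\ref{smooth} follows from Theorem~\ref{main} by the reduction
used in \cite{Ba1}. According to \cite[Theorem~37]{DM09}, statements
(a)--(c) hold with $|\gamma_n|+|\delta_n^{Dir}|$ in place of
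$\Delta_n$, for every $v\in H^{-1}_{per}$ and hence for every
$v\in L^1$. By \eqref{twosided}, the two sequences are within a
constant factor of each other for large $n$. This proves
Theorem~\ref{smooth}. The Dirichlet criterion
\cite[Theorem~24]{DM12} gives Theorem~\ref{riesz} in the same way,
but Section~5 contains a short direct proof.

\section{Preliminary Results}

Throughout, $n$ is large and $\e=(\log n)/n$. The constants in
$O(\cdot)$ depend only on $v$, and estimates of functions are uniform
on $[0,\pi]$. We set $e_k=e^{ikx}$ and
\[
 \|f\|_1=\frac1\pi\int_0^\pi|f|\,dx,\qquad
 (f,g)=\frac1\pi\int_0^\pi fg\,dx,\qquad \hat f(k)=(f,e_{-k}).
\]
Note that the pairing is bilinear. Let $\D$ be the space of functions
on $[0,\pi]$ with an absolutely continuous derivative. The boundary
conditions are
\begin{align*}
 Per:&\quad y(\pi)=(-1)^ny(0),\quad y'(\pi)=(-1)^ny'(0);\\
 Dir:&\quad y(0)=y(\pi)=0;\\
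 Neu:&\quad y'(0)=y'(\pi)=0.
\end{align*}
We denote by $\D_n$ the set of $y\in\D$ that satisfy $Per$. If
$f,g\in\D$ satisfy the same one of these conditions, integration by
parts gives Green's formula
\begin{equation}\label{green}
 (Lf,g)=(f,Lg).
\end{equation}
For every $u\in\D$, variation of constants gives
\begin{equation}\label{voc}
 \Big|u(x)-u(0)\cos nx-u'(0)\frac{\sin nx}{n}\Big|
 \le\frac\pi n\,\|u''+n^2u\|_1 .
\end{equation}

It is standard that $Per$ has exactly two eigenvalues, counted with
algebraic multiplicity, in the disc $|\lambda-n^2|<n/4$; see, e.g.,
\cite[Proposition~1]{DM12}. For $Dir$ and $Neu$ we recall the usual
argument. Let $y_1,y_2$ solve $Ly=\kappa^2y$ with initial data
$(1,0)$ and $(0,1)$, where $\kappa^2=\lambda$ lies in the closed disc
and $\operatorname{Re}\kappa>0$. By their Volterra equations, both
$\kappa y_2(\pi)$ and $-y_1'(\pi)/\kappa$ equal
$\sin\kappa\pi+O(1/n)$. Since $|\sin\kappa\pi|$ is comparable to
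$|\lambda-n^2|/n$, Rouch\'e's theorem gives each of them exactly one
zero in the disc, and
\begin{equation}\label{loc}
 \mu_n=n^2+O(1),\qquad \nu_n=n^2+O(1).
\end{equation}

\section{Estimates for the reduced problem}

We carry out the reduction of \cite{KM,DM06} in the uniform norm,
keeping track of the functions it produces. The index $n$ is omitted
where possible, and $z^\pm=\lambda_n^\pm-n^2$.

\begin{Lemma}\label{red}
For $|z|\le n$ there are functions $w_\pm\in\D_n$, depending on $z$,
and a number $\alpha(z)$, such that
\begin{equation}\label{system}
\begin{aligned}
 (L-n^2-z)w_+&=(\alpha(z)-z)\,e_n+\beta^-(z)\,e_{-n},\\
 (L-n^2-z)w_-&=\beta^+(z)\,e_n+(\alpha(z)-z)\,e_{-n}.
\end{aligned}
\end{equation}
They have the following properties.
\begin{enumerate}
\item[(a)] $w_\pm=e_{\pm n}+O(\e)$ and $w_\pm'(0)=\pm in(1+O(\e))$.
\item[(b)] $\alpha$ and $\beta^\pm$ are analytic, and their
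derivatives are $O(1/n)$ for $|z|\le n/2$.
\item[(c)] The zeros of $F(z)=(z-\alpha(z))^2-\beta^+(z)\beta^-(z)$
in $|z|<n/4$, listed with multiplicity, are $z^+$ and $z^-$. At each
of them, the eigenfunctions are linear combinations of $w_+$ and
$w_-$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $f\in L^1$ put
\[
 Pf=\hat f(n)e_n+\hat f(-n)e_{-n},\qquad
 Af=\sum_{k\in n+2\mathbb Z,\ k\ne\pm n}
 \frac{\hat f(k)}{n^2-k^2+z}\,e_k .
\]
In this sum $|n^2-k^2|\ge4n-4\ge2|z|$, so
\[
 \|Af\|_\infty\le\|f\|_1\sum_{k\ne\pm n}\frac{2}{|n^2-k^2|}
 =O(\e)\|f\|_1 .
\]
Extend $f$ to $\mathbb R$ by $f(x+\pi)=(-1)^nf(x)$. The function
$u=Af$ obeys the same rule, and it satisfies
\begin{equation}\label{ode}
 u''+(n^2+z)u=f-Pf
\end{equation}
in the sense of distributions. Hence $u''$ is locally integrable and
$u\in\D_n$.

The map $w\mapsto A(vw)$ has norm $O(\e)$ on $C([0,\pi])$. Therefore
the equation
\[
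 w_\pm=e_{\pm n}+A(vw_\pm)
\]
has a unique solution, which is given by the Neumann series and is
analytic in $z$. It satisfies $w_\pm\in\D_n$, $Pw_\pm=e_{\pm n}$ and
$w_\pm=e_{\pm n}+O(\e)$. By \eqref{ode},
\[
 (L-n^2-z)w_\pm=P(vw_\pm)-ze_{\pm n}.
\]
Inserting the Neumann series into $\widehat{vw_\mp}(\pm n)$ produces
exactly the series \eqref{beta}. Formula \eqref{green} for the pair
$w_+,w_-$ gives $\widehat{vw_+}(n)=\widehat{vw_-}(-n)$, and we call
this number $\alpha(z)$. This proves \eqref{system}.

(a) Let $u=w_\pm-e_{\pm n}$. Then $u=O(\e)$, and \eqref{ode} gives
$\|u''+n^2u\|_1=O(1+n\e)=O(n\e)$. Taking $x=\pi/(2n)$ in \eqref{voc},
we get $u'(0)=O(n\e)$.

(b) The functions $\alpha,\beta^\pm$ are Fourier coefficients of
$vw_\pm$, so they are analytic and $O(1)$ for $|z|\le n$. Apply
Cauchy's estimate.

(c) Suppose $y\in\D_n$ and $Ly=(n^2+z)y$. Comparing Fourier
coefficients gives $y=Py+A(vy)$, so by uniqueness
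$y=\hat y(n)w_++\hat y(-n)w_-$. By \eqref{system}, a nonzero
combination of $w_\pm$ solves the equation precisely when $F(z)=0$.
Thus the zero set of $F$ in the disc is $\{z^+,z^-\}$. On $|z|=n/4$
we have $F(z)=z^2+O(n)$, so the total multiplicity is two by
Rouch\'e's theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $\zeta=\sigma_n-n^2$. Let $s=1$ if $\sigma_n=\nu_n$, and $s=-1$
if $\sigma_n=\mu_n$.

\begin{Lemma}\label{key}
We have
\[
 \zeta-\alpha(\zeta)=\Big(\frac s2+O(\e)\Big)\beta^+(\zeta)
 +\Big(\frac s2+O(\e)\Big)\beta^-(\zeta).
\]
\end{Lemma}

\begin{proof}
Let $g$ be the Neumann eigenfunction with $g(0)=1$. Since
$g''+n^2g=(v-\zeta)g$, \eqref{voc} and \eqref{loc} give
$\|g-\cos nx\|_\infty=O(1/n)\|g\|_\infty$. Hence
$g=\cos nx+O(1/n)$ and $(e_{\pm n},g)=\frac12+O(1/n)$.

Take $z=\zeta$ in Lemma~\ref{red} and set
\[
 G=w_++\theta w_-,\qquad \theta=-w_+'(0)/w_-'(0)=1+O(\e).
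\]
Then $G'(0)=0$, and also $G'(\pi)=0$ because $G\in\D_n$. So $G$
satisfies $Neu$, and \eqref{green} gives $((L-\sigma_n)G,g)=0$. By
\eqref{system}, this says
\begin{equation}\label{exact}
 (\zeta-\alpha(\zeta))\big[(e_n,g)+\theta(e_{-n},g)\big]
 =\theta(e_n,g)\,\beta^+(\zeta)+(e_{-n},g)\,\beta^-(\zeta).
\end{equation}
The bracket is $1+O(\e)$, and the claim follows.

In the Dirichlet case, normalize the eigenfunction by $g'(0)=n$ and
take $\theta=-w_+(0)/w_-(0)=-1+O(\e)$, so that $G$ satisfies $Dir$.
Then \eqref{exact} holds again, now with $g=\sin nx+O(1/n)$ and
$(e_{\pm n},g)=\pm\frac i2+O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $a=\alpha(z^*)$ and $b^\pm=\beta^\pm(z^*)$, so that
$B=|b^+|+|b^-|$. Set
\[
 T=|z^+-\zeta|+|z^--\zeta|,\qquad \rho=T+B .
\]
The closed triangle $K$ with vertices $z^+,z^-,\zeta$ contains $z^*$,
lies in $|z|<n/4$, and has diameter at most $T$. By
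Lemma~\ref{red}(b),
\begin{equation}\label{freeze}
 \alpha(z)=a+O(\e\rho),\qquad \beta^\pm(z)=b^\pm+O(\e\rho)
 \qquad(z\in K).
\end{equation}
Lemma~\ref{key} therefore becomes
\begin{equation}\label{zeta}
 \zeta-a=\tfrac s2(b^++b^-)+O(\e\rho).
\end{equation}
In particular $z-a=O(\rho)$ on $K$. Using \eqref{freeze} and
Lemma~\ref{red}(b), we find that on $K$
\[
 F(z)=(z-a)^2-b^+b^-+O(\e\rho^2),\qquad F'(z)=2(z-a)+O(\e\rho).
\]
By Lemma~\ref{red}(c), $\int_0^1F'(z^-+t\gamma)\,dt=0$. Indeed, $F$
vanishes at both ends of the segment, and it has a double zero if
$\gamma=0$. Hence
\begin{equation}\label{mid}
 z^*-a=O(\e\rho).
\end{equation}
Put $d=\zeta-z^*$, and recall that $z^\pm=z^*\pm\gamma/2$. Combining
\eqref{mid} with \eqref{zeta} and with $F(z^+)=0$, we obtain
\begin{equation}\label{formulas}
 d=\tfrac s2(b^++b^-)+O(\e\rho),\qquad
 \tfrac14\gamma^2=b^+b^-+O(\e\rho^2).
\end{equation}
Since $T=|d-\gamma/2|+|d+\gamma/2|$, the parallelogram law, applied
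twice, gives
\begin{align*}
 T^2&=2|d|^2+\tfrac12|\gamma|^2+2\big|d^2-\tfrac14\gamma^2\big|\\
 &=\tfrac12|b^++b^-|^2+2|b^+b^-|+\tfrac12|b^+-b^-|^2+O(\e\rho^2)\\
 &=B^2+O(\e\rho^2).
\end{align*}
If $\rho=0$, then $T=B=0$. Otherwise we divide by $\rho=T+B$ and get
$T-B=O(\e)(T+B)$, which is \eqref{sharp}. Finally, \eqref{twosided}
follows because $T/2\le|\gamma|+|z^+-\zeta|\le2T$ by the triangle
inequality.
\end{proof}

\section{Proof of Theorem \ref{riesz}}

Fix the parity of $n$. Let $E_n$ be the two-dimensional space spanned
by the root functions of $\lambda_n^\pm$. We use the following known
fact (\cite{SS}; see \cite[Proposition~1]{DM12}): for large $N$, the
space $L^2([0,\pi])$ is the unconditional direct sum of the $E_n$,
$n>N$, and of a finite-dimensional space spanned by the remaining
root functions.

If $\gamma_n=0$, every nonzero element of $E_n$ is a root function,
and we may choose an orthonormal basis of $E_n$. If $\gamma_n\neq0$,
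every basis of root functions must contain eigenfunctions for both
$\lambda_n^+$ and $\lambda_n^-$. Let $\varphi_n\in(0,\pi/2]$ be the
angle between them. Thus, as in \cite[Section~3]{DM12}, a Riesz basis
of root functions exists if and only if
$\inf_{\gamma_n\ne0}\varphi_n>0$.

Let $\gamma\neq0$. By Theorem~\ref{main}, $B>0$, and both $\rho$ and
$\gamma$ are $O(B)$. Suppose $|b^+|\ge|b^-|$; in the other case
interchange $e_n$ and $e_{-n}$. Then $\beta^+(z^\pm)=b^+(1+O(\e))$ by
\eqref{freeze}. According to Lemma~\ref{red}(c) and \eqref{system},
the eigenfunction at $z=z^\pm$ is a multiple of $w_++t^\pm w_-$,
where, by \eqref{freeze} and \eqref{mid},
\[
 t^\pm=\frac{z^\pm-\alpha(z^\pm)}{\beta^+(z^\pm)}=\pm\tau+O(\e),
 \qquad \tau=\frac{\gamma}{2b^+}=O(1).
\]
So the two eigenfunctions are $e_n\pm\tau e_{-n}+O(\e)$, and
\[
 \sin\varphi_n=\frac{2|\tau|}{1+|\tau|^2}+O(\e),\qquad
 \frac{|\gamma|}{2B}\le|\tau|\le\frac{|\gamma|}{B}.
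\]
Hence $\inf\varphi_n>0$ if and only if $B_n/|\gamma_n|$ is bounded.
By \eqref{twosided}, this holds if and only if
$|\delta_n^{Neu}|/|\gamma_n|$ is bounded. \qed

\end{document}
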